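\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title{Completeness of multisecant Fay identities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

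\begin{document}
\maketitle

\begin{abstract}
For $2n$ points of a compact Riemann surface, the multisecant Fay identities are linear relations between products of two theta functions. We include them in a larger family of identities, attached to the meromorphic functions of degree less than $n$. For general points of an arbitrary surface we prove that the Fay identities generate all linear relations if and only if the gonality is at least $n$. For a general surface of any genus we prove that the larger family generates all linear relations, and we find their exact number.
\end{abstract}

\section{Introduction.}

Fay's trisecant identity \cite{F73,M84} is a linear relation between three products of theta functions, one for each splitting of four points of a Riemann surface into two pairs. With $2n$ points there are $\frac12\binom{2n}{n}$ such products. Gunning's multisecant formula \cite{G86} relates $n+1$ of them at a time. Vekslerchik \cite{V20} obtained these multisecant Fay identities (MFI), and many consequences of them, by iterating the trisecant identity. He left open what happens when the number of points is large compared with the genus $g$.

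The purpose of this paper is to find \emph{all} linear relations between these products. Every meromorphic function of degree less than $n$ turns out to give a relation that is not a linear combination of the MFI. Our main result is the converse: on any surface without such a function, and for general points, the MFI generate all relations. For a general surface we go further and determine the relations, and their number, for all $g$ and $n$.

Multisecants and addition formulae have recently been studied in \cite{ACS19,AR25,N25,A26}, and a Fourier--Mukai proof of Gunning's relations is given in \cite{HMP10}. The results closest to ours concern the case $n=g$ and are stated in terms of rank two bundles. Alzati and Bolognesi \cite{AB09} fibre the moduli space of these bundles by linear sections of codimension $g$, which corresponds to the upper bound $2^g-g$ for the number of independent products. Bolognesi and Fern\'andez Vargas \cite{BF19} show that on a hyperelliptic surface the theta map restricts to an osculating projection on the fibres, which reflects additional relations. To our knowledge, propositions \ref{p:gon}, \ref{p:count} and \ref{p:gen} below are new.

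In section \ref{s:mfi} we fix the notation and recall the MFI. Section \ref{s:main} contains the results and section \ref{s:app} gives two applications. The proofs are in the appendices.

\section{Multisecant Fay identity. \label{s:mfi}}

Let $\X$ be a compact Riemann surface of genus $g\ge1$ with normalized period matrix $\Omega$, Abel map $\ab$ and theta function
\begin{equation}
\theta(z)=\sum_{m\in\mathbb{Z}^g}\exp\left(\pi i\,m^t\Omega m+2\pi i\,m^tz\right).
\end{equation}
We denote by $E(x,y)$ the prime form \cite{F73}, normalized by $E(x,y)\sim x-y$. For each marked point we fix a lift to the universal cover and a local coordinate. As in \cite{V20}, `$+$' denotes the union of disjoint sets, and
\begin{equation}
\ab(A)=\sum_{a\in A}\ab(a),\qquad E(A,B)=\prod_{a\in A}\prod_{b\in B}E(a,b).
\end{equation}
The MFI (proposition 3.3 of \cite{V20}) states that, for disjoint sets with $|X|=|Y|+2$,
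\begin{equation}\label{mfi}
\sum_{x\in X}\frac{E(x,Y)}{E(x,X\backslash x)}\;\theta\bigl(z+\ab(X\backslash x)\bigr)\,\theta\bigl(z+\ab(Y+x)\bigr)=0 .
\end{equation}
The other identities of section 3 of \cite{V20} are deduced there from \eqref{mfi}.

We use the standard notation of \cite{ACGH}. Thus $K$ is the canonical bundle, $W^1_d$ is the variety of line bundles of degree $d$ with $h^0\ge2$, and the gonality $\gon\X$ is the least degree of a non-constant meromorphic function. The surface is \emph{Petri general} if $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for every line bundle $L$. A general surface has this property \cite{G82}. On such a surface, the line bundles of a given degree with $h^0=a$ and $h^1=b$ form a smooth scheme, which is empty or has codimension $ab$.

Throughout, $S$ is a set of $2n$ distinct points, $n\ge2$, which we also regard as a divisor. We call $S$ \emph{admissible} if
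\begin{equation}\label{adm}
h^0(\Oh(S))\le3\qquad\text{or}\qquad h^1(\Oh(S))=0 .
\end{equation}
On every surface a general set $S$ is admissible. If $n\ge g$, all sets are admissible.

\section{$\Psi$-function and main results. \label{s:main}}

For an $n$-subset $A$ of $S$ put
\begin{equation}
\Psi_A(z)=\frac{\theta\bigl(z+\ab(A)\bigr)\,\theta\bigl(z+\ab(S\backslash A)\bigr)}{E(A,S\backslash A)},
\end{equation}
so that $\Psi_{S\backslash A}=(-1)^n\Psi_A$. A \emph{relation} is an equality $\sum_A\gamma_A\Psi_A(z)=0$ with constant coefficients that holds for all $z$. Let $r(S)$ be the dimension of the span of the functions $\Psi_A$.

Since $E(Y+x,X\backslash x)=E(Y,X)E(x,X\backslash x)/E(Y,x)$, identity \eqref{mfi} with $Y=B$ and $X=S\backslash B$ becomes
\begin{equation}\label{fay}
\sum_{A\supset B}\Psi_A=0,\qquad B\subset S,\quad |B|=n-1 .
\end{equation}
Let $T$ be the space of all numerical families $(t_A)$ that solve the linear system \eqref{fay}. If subsets of $S$ label the standard basis of $(\C^2)^{\otimes 2n}$, then $T$ consists of the vectors of weight zero killed by the lowering operator of $\mathfrak{sl}_2$. These are the $SL_2$-invariants, so $\dim T$ is the Catalan number
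\begin{equation}
c_n=\binom{2n}{n}-\binom{2n}{n-1}.
\end{equation}
The vectors $(\Psi_A(z))_A$, $z\in\C^g$, span a subspace of $T$ of dimension $r(S)$. Hence $r(S)\le c_n$, with equality exactly when every relation is a linear combination of the MFI.

The MFI are the case $\phi=1$, $d=0$ of the following statement.

\begin{proposition}\label{p:pencil}
Let $\phi$ be a meromorphic function of degree $d\ge0$ on $\X$ without poles in $S$. For every $B\subset S$ with $|B|<n-d$,
\begin{equation}\label{pencil}
\sum_{A\supset B}\Psi_A(z)\prod_{a\in A\backslash B}\phi(a)=0 .
\end{equation}
\end{proposition}
The proof, in appendix \ref{a:pencil}, is a residue calculation. The same mechanism underlies the algebraic equations for conformal blocks on the sphere \cite{FSV94}. The next result says exactly when the MFI suffice.

\begin{proposition}\label{p:gon}
Let $\X$ be any compact Riemann surface of genus $g\ge 1$ and let $S$ be admissible. Every relation is a linear combination of the MFI \eqref{fay} if and only if $\gon\X\ge n$. The `only if' part holds for all sets $S$.
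\end{proposition}
This is proved in appendix \ref{a:gon}.

A general surface has gonality $\lfloor(g+3)/2\rfloor$, the largest possible value. So the MFI are complete on a general surface of genus $g\ge2n-3$, and on no surface of smaller genus. In the remaining range we count the missing relations. Here $\binom gk=0$ unless $0\le k\le g$.

\begin{proposition}\label{p:count}
Let $g\le2n-4$ and suppose that $\dim W^1_{n-1}\le 2n-4-g$, as is the case for a Petri general surface. Then, for every admissible $S$,
\begin{equation}\label{count}
r(S)=\sum_{k=g-n}^{n}\binom gk-(2n-g)\binom gn-\binom g{n+1}.
\end{equation}
\end{proposition}
The proof is in appendix \ref{a:count}. For a Petri general surface, propositions \ref{p:gon} and \ref{p:count} give the following values of $r(S)$.
\begin{center}
\begin{tabular}{c|ccccccccc}
$g$&1&2&3&4&5&6&7&8&$\ge9$\\ \hline
$n=3$&2&4&5&5&5&5&5&5&5\\
$n=4$&2&4&8&12&14&14&14&14&14\\
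$n=5$&2&4&8&16&27&37&42&42&42\\
$n=6$&2&4&8&16&32&58&90&118&132
\end{tabular}
\end{center}
For $g=2n-4$ the differences $c_n-r(S)$ in this table are $1,2,5,14$. These are Castelnuovo's numbers of pencils of degree $n-1$, in agreement with our last result.

\begin{proposition}\label{p:gen}
Let $\X$ be Petri general, of any genus, and let $S$ be admissible. Then every relation is a linear combination of the MFI \eqref{fay} and the identities
\begin{equation}\label{pencil0}
\sum_{A}\Psi_A(z)\prod_{a\in A}\phi(a)=0,
\end{equation}
where $\phi$ runs over the meromorphic functions of degree less than $n$ without poles in $S$.
\end{proposition}
This is proved in appendix \ref{a:gen}.

\section{Applications. \label{s:app}}

\subsection{Multisecants of the Kummer variety.}

Put $u_A=\ab(A)-\frac12\ab(S)$. Riemann's addition formula reads
\begin{equation}\label{add}
\theta(w+u)\,\theta(w-u)=\sum_{\epsilon}\Theta_\epsilon(w)\,\Theta_\epsilon(u),
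\end{equation}
where the $2^g$ functions $\Theta_\epsilon$ form a basis of the theta functions of second order. Taking $w=z+\frac12\ab(S)$, we see that the images of the points $u_A$ under the Kummer map $u\mapsto(\Theta_\epsilon(u))_\epsilon$ span a projective space of dimension $r(S)-1$. This has three consequences.

First, these multisecants detect the gonality of any surface. It is the largest $n$ for which the span has dimension $c_n-1$ for general $S$.

Second, if $n>g$, then for every surface and every $S$ the span is the whole of $\mathbb{P}^{2^g-1}$. Indeed, the condition on $W^1_{n-1}$ is then automatic and \eqref{count} equals $2^g$. (For $n=2$, $g=1$ use proposition \ref{p:gon}.)

Third, if $n=g\ge3$ and $\X$ is not hyperelliptic, then $r(S)=2^g-g$ for every $S$. For $g\ge4$ this follows from $\dim W^1_{g-1}=g-4$, and for $g=3$ from proposition \ref{p:gon}.

\subsection{A five-term Hirota equation.}

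Let $S=\{s_1,\dots,s_6\}$, and let $\xi$ be a function of degree two whose values $\xi_k=\xi(s_k)$ are finite and distinct. Apply \eqref{pencil0} to $\phi=(\xi-\xi_6)/(\xi-c)$, multiply by $\xi_5-c$ and let $c\to\xi_5$. The result is
\begin{equation}
\sum_{1\le j<k\le4}\lambda_j\lambda_k\,\Psi_{jk5}=0,\qquad \lambda_k=\frac{\xi_k-\xi_6}{\xi_k-\xi_5}.
\end{equation}
Adding the identities \eqref{fay} for $B=\{s_j,s_5\}$, $j\le4$, and subtracting the one for $B=\{s_5,s_6\}$ gives $\sum_{j<k\le4}\Psi_{jk5}=0$. We obtain the five-term identity
\begin{equation}\label{five}
\sum_{1\le j<k\le4}(\lambda_j\lambda_k-\lambda_3\lambda_4)\,\Psi_{jk5}=0 .
\end{equation}
By \eqref{fay} and the symmetry $A\leftrightarrow S\backslash A$, these five functions span all the $\Psi_A$. So for admissible $S$ they are linearly dependent only if $\X$ has a function of degree two.

Write \eqref{five} as $\sum_{l=1}^5\Gamma_l\,\theta(w+u_l)\,\theta(w-u_l)=0$, where $u_l$ are the corresponding points $u_A$. For general $S$ all $\Gamma_l$ are non-zero. The quadratic gauge factor of \cite{V20} then gives a solution
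\begin{equation}
\tau(m)=\exp\Bigl(\tfrac12\sum_l m_l^2\ln\Gamma_l\Bigr)\,\theta\Bigl(w+\sum_l m_lu_l\Bigr)
\end{equation}
of the equation $\sum_{l=1}^5\tau(m+e_l)\,\tau(m-e_l)=0$, where $e_l$ is the standard basis of $\mathbb{Z}^5$. It uses six points, whereas the five-term MFI needs eight.

\section{Discussion.}

We have determined all relations between the functions $\Psi_A$ on a Petri general surface, and on every surface of gonality at least $n$. We have not proved the same for the remaining surfaces. In particular, we have no formula for $r(S)$ when $W^1_{n-1}$ has excess dimension. We also do not know whether \eqref{adm} can be dropped from proposition \ref{p:gon}.

Some hypothesis on $\X$ is needed in proposition \ref{p:gen}. Take $n=4$ and a non-hyperelliptic surface of genus four with a vanishing even theta constant. Then $c_4-r(S)=2$ by proposition \ref{p:count}. However, the surface has only one pencil of degree three, and by $SL_2$-invariance this pencil gives only one relation modulo the MFI. The scheme $W^1_3$ is a double point here, which suggests that a general description should involve the scheme structure of $W^1_{n-1}$.

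\appendix

\section{Proof of proposition \ref{p:pencil}. \label{a:pencil}}

We use the known description of second order theta functions by symmetric forms vanishing on the diagonals (see \cite{B92,PP03,AB09}). For a second order theta function $f$ put
\begin{equation}\label{omega}
\omega_f(x_1,\dots,x_n)=f(u)\,\frac{\prod_{j<k}E(x_j,x_k)^2}{\prod_kE(x_k,S)},\qquad u=\sum_k\ab(x_k)-\tfrac12\ab(S).
\end{equation}
The prime form has weight $-\frac12$ in each argument, so $\omega_f$ has weight $1$ in each variable. It is invariant along the $A$-cycles. Along the cycle $B_l$ in $x$, the form $E(x,y)$ is multiplied by $\pm\exp(-\pi i\Omega_{ll}-2\pi i\,\ab_l(x-y))$. The signs cancel in \eqref{omega}, and the fraction is multiplied by $\exp(2\pi i\Omega_{ll}+4\pi iu_l)$, which is the inverse of the factor acquired by $f$.

Thus $\omega_f$ is a symmetric element of $H^0(K(S))^{\otimes n}$ that vanishes on all diagonals $x_j=x_k$. For $A=\{a_1,\dots,a_n\}$,
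\begin{equation}\label{res}
\Res_{x_1=a_1}\cdots\Res_{x_n=a_n}\omega_f=(-1)^{n(n-1)/2}\frac{f(u_A)}{E(A,S\backslash A)},
\end{equation}
and the residues with a repeated point vanish. Take $f(u)=\theta(w+u)\theta(w-u)$ with $w=z+\frac12\ab(S)$. Then the last fraction equals $\Psi_A(z)$.

Suppose first that $\phi$ has simple poles $y_1,\dots,y_d$. By the residue theorem, the functional $\ell=\sum_{s\in S}\phi(s)\Res_s$ on $H^0(K(S))$ is a linear combination of the evaluations at $y_1,\dots,y_d$. Apply to $\omega_f$ the residues at the points of $B$ in the first $|B|$ variables, and $\ell$ in each of the other $p=n-|B|$ variables. By \eqref{res}, the result is $\pm p!$ times the left-hand side of \eqref{pencil}. It is also a combination of terms in which $p>d$ variables take values in $\{y_1,\dots,y_d\}$. Two of them must coincide, so every term vanishes.

If $\phi$ has multiple poles, apply this to $\phi/(1-\varepsilon\phi)$, whose poles are simple for small $\varepsilon\ne0$, and let $\varepsilon\to0$.

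\section{Two lemmas. \label{a:lem}}

In this appendix $\gon\X\ge n$, $g>n$ and $0\le q\le n-1$. Let $\Delta\subset\X^q$ be the sum of the diagonals. Let $D=\sum_k\{y=x_k\}\subset\X^q\times\X$, and let $\pr$ be the projection to $\X^q$. Every effective divisor of degree $q$ has $h^0=1$. Therefore
\begin{equation}
M=\pr_*K(-D)
\end{equation}
is a vector bundle of rank $g-q$, and $R^1\pr_*K(-D)=H^1(K)\otimes\Oh=\Oh$. The bundle $M$ is the kernel of the surjection $H^0(K)\otimes\Oh\to\pr_*(K|_D)$, so $(\det M)^{-1}=K^{\boxtimes q}(-\Delta)$.

These kernel bundles are the main tool in the work on the gonality conjecture \cite{EL15,R16,NP24}. The proof of the first lemma adapts the method of Niu and Park \cite{NP24} from the symmetric to the Cartesian product.

\begin{lemma}\label{l:van}
For a line bundle $G$ on $\X$ we have $H^k\bigl(\X^q,M\otimes(K\otimes G)^{\boxtimes q}(-\Delta)\bigr)=0$ whenever $k\ge1$ and $k\ge2q+h^0(G)-\deg G$.
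\end{lemma}

Put $F=K\otimes G^{-1}$ and $h=h^0(F)=h^0(G)+g-1-\deg G$. The group in question is Serre dual to $H^{q-k}(\wedge^{g-q-1}M\otimes F^{\boxtimes q})$. So it is enough to prove, for all $j\ge0$, that
\begin{equation}\label{claim}
H^i(\X^q,\wedge^jM\otimes F^{\boxtimes q})=0\qquad\text{if } i<q\text{ and } i\le j-h .
\end{equation}
Fix such $i$ and $j$. On $\X^j\times\X^q$ consider the line bundle
\begin{equation}
J=\bigl(K^{\boxtimes j}\boxtimes F^{\boxtimes q}\bigr)\Bigl(-\sum_{k,l}\{y_k=x_l\}\Bigr).
\end{equation}
Its Serre dual restricts to $G(y_1+\dots+y_j)^{\boxtimes q}$ on the fibre over $y\in\X^j$. This restriction has no higher cohomology unless $y_1+\dots+y_j$ is contained in a divisor of $|F|$. Such $y$ form a set of dimension at most $h-1$. By the Leray spectral sequence, the Serre dual of $J$ has no cohomology in degrees above $\max(j,h-1+q)$. Since $j+q-i$ exceeds this number, $H^i(J)=0$.

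Now project to $\X^q$ and take the part that is antisymmetric in $y_1,\dots,y_j$. By the K\"unneth formula we get a spectral sequence with
\begin{equation}
E_2^{p,l}=H^p(\X^q,\wedge^{j-l}M\otimes F^{\boxtimes q}),
\end{equation}
converging to a direct summand of $H^{p+l}(J)$. The differentials that arrive at $E^{i,0}$ start from $E^{i-l-1,l}$ with $l\ge1$. These terms vanish by induction on $j$, and for $j=0$ there are none. Hence $E_2^{i,0}$ embeds in $H^i(J)=0$. This proves \eqref{claim} and the lemma.

\medskip

For $s\in S$ let $Z_s=\sum_k\{x_k=s\}\subset\X^q$, and extend this notation additively to divisors supported on $S$. Define
\begin{equation}\label{Tm}
\cT_m=\ker\Bigl(\bigoplus_{|A|=m}\Oh(-Z_A)\to\bigoplus_{|B|=m-1}\Oh(-Z_B)\Bigr),\qquad (t_A)\mapsto\Bigl(\sum_{A\supset B}t_A\Bigr),
\end{equation}
where $A$ and $B$ are subsets of $S$. In particular, $\cT_0=\Oh$.

\begin{lemma}\label{l:res}
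If $2m-1\le2n-q$, then $\cT_m$ is a vector bundle. It has a finite left resolution whose $i$-th term, $i\ge0$, is a sum of line bundles $\Oh(-Z_A)$, with $A$ effective and $\deg A\le2m+i$.
\end{lemma}

Let $m\ge1$. Over the $\mathbb{Z}^S$-graded ring $\C[v_s:s\in S]$, let $Q_m$ be the free module with a generator $e_A$ of multidegree $A$ for each $m$-subset $A$. Consider the exact sequence
\begin{equation}\label{four}
0\to Q'\to Q_m\xrightarrow{\ \partial\ }Q_{m-1}\to Q''\to0,\qquad \partial e_A=\sum_{s\in A}v_s\,e_{A\backslash s}.
\end{equation}
In a multidegree with support $U$, the map $\partial$ is the lowering operator from the $m$-subsets to the $(m-1)$-subsets of $U$. By the representation theory of $\mathfrak{sl}_2$ it is onto when $|U|\ge2m-1$. Thus a graded piece of $Q''$ depends only on $U$, and vanishes for $|U|\ge2m-1$.

Compute $\Tor_i(Q'',\C)$ by the Koszul complex. In a multidegree whose $s$-component is at least two, this complex is the cone of the isomorphism given by $v_s$, so it is exact. In a square-free multidegree $U$, its $i$-th term vanishes unless $|U|-i\le2m-2$. So $\Tor_i(Q'',\C)$ lies in total degrees at most $2m-2+i$. By \eqref{four}, the $i$-th term of the minimal free resolution of $Q'$ is generated in degrees at most $2m+i$.

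Splice this resolution with $Q_m\to Q_{m-1}\to0$. The resulting complex of free modules is exact, hence locally split, over the open subset of $\C^S$ where at least $2m-1$ coordinates are non-zero. Substitute for $v_s$ the canonical section of $\Oh(Z_s)$. At each point of $\X^q$ at least $2n-q$ of these sections are non-zero, so the complex stays locally split exact. This proves the lemma.

\section{Proof of proposition \ref{p:gon}. \label{a:gon}}

Suppose that $\gon\X<n$, and let $\phi$ be a non-constant function of degree less than $n$. After a M\"obius transformation it has no poles in $S$. Order $S$ so that points with equal values of $\phi$ are consecutive. Each value occurs fewer than $n$ times, so $\phi(s_k)\ne\phi(s_{n+k})$ for all $k\le n$. Define $t$ by
\begin{equation}
\sum_At_A\prod_{a\in A}v_a=\prod_{k=1}^n(v_{s_k}-v_{s_{n+k}}).
\end{equation}
This polynomial is killed by $\sum_s\partial/\partial v_s$, which means that $t\in T$. It is non-zero at $v_s=\phi(s)$, so $t$ violates \eqref{pencil0}. Hence the relation \eqref{pencil0} is not a combination of the MFI.

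Now let $\gon\X\ge n$. The case $h^1(\Oh(S))=0$ is settled in step 4 of appendix \ref{a:count}, which does not use the present appendix. So assume that $h^1(\Oh(S))>0$ and $h^0(\Oh(S))\le3$. The Riemann--Roch theorem gives $g\ge2n-1$. In particular $g\ge3$ and $g>n$.

We shall realize any $t\in T$ as a family of residues \eqref{res}, introducing the variables one at a time. For $0\le q\le n$ put
\begin{equation}
\cN_q=K(S)^{\boxtimes q}(-\Delta),\qquad V_q=H^0(\X^q,\cN_q\otimes\cT_{n-q}).
\end{equation}
An element of $V_q$ is a family $(\omega_A)_{|A|=n-q}$ of sections of $\cN_q$ such that $\omega_A$ has no poles in $A$ and $\sum_{A\supset B}\omega_A=0$ for $|B|=n-q-1$. Note that $V_0=T$. We claim that for $q<n$ and $\omega\in V_q$ there is $\omega'\in V_{q+1}$ with
\begin{equation}\label{lift}
\Res_{x_{q+1}=s}\omega'_A=\omega_{A+s}\qquad(s\in S\backslash A).
\end{equation}

Put $m=n-q-1$ and $M'=\pr_*K(S)(-D)$. Taking residues in the last variable gives an exact sequence
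\begin{equation}
0\to M\to M'\to\bigoplus_{s\in S}\Oh(-Z_s)\to R^1\pr_*K(-D)=\Oh .
\end{equation}
The last map is the sum, by the residue theorem. Thus we have
\begin{equation}\label{ses}
0\to M\to M'\to\cT_1\to0 .
\end{equation}
For $s\in S$ and $|A|=m$, set $\eta_{s,A}=\omega_{A+s}$ if $s\notin A$, and $\eta_{s,A}=0$ otherwise. Then $\eta_{s,A}$ is a section of $\cN_q(-Z_s-Z_A)$. The relations for $\omega$ give $\sum_s\eta_{s,A}=0$ and, for $|B|=m-1$, $\sum_{A\supset B}\eta_{s,A}=0$. So $\eta$ is a section of $\cT_1\otimes\cT_m\otimes\cN_q$. By \eqref{ses}, it lifts to a section $\omega'$ of $M'\otimes\cT_m\otimes\cN_q$ provided that
\begin{equation}\label{obs}
H^1(\X^q,M\otimes\cT_m\otimes\cN_q)=0 .
\end{equation}

By lemma \ref{l:res}, it suffices to check that $H^{1+i}(M\otimes\cN_q(-Z_A))=0$ for $i\ge0$ and effective $A$ of degree at most $2m+i$. The bundle $G=\Oh(S-A)$ has $h^0(G)\le3$ and $\deg G\ge2q+2-i$. Hence $2q+h^0(G)-\deg G\le1+i$, and lemma \ref{l:van} gives \eqref{obs}.

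The components $\omega'_A$ of the lift are sections of $\cN_{q+1}$. They satisfy \eqref{lift} and the linear relations. They have no poles in $A$ in the first $q$ variables, and none in the last one because $\eta_{s,A}=0$ for $s\in A$. Thus $\omega'\in V_{q+1}$, as claimed.

Starting from $t\in V_0$, we reach a section $\omega$ of $\cN_n$ whose iterated residue at every ordering of $A$ is $t_A$. We may average it over the permutations of the variables. It then vanishes doubly on the diagonals, being symmetric. Dividing by the fraction in \eqref{omega}, we obtain a holomorphic section of the pull-back of $\Oh(2\Theta)$ to the symmetric product $\X^{(n)}$.

Pareschi and Popa \cite[section 4]{PP03} proved the conjecture of Oxbury and Pauly that, for $g\ge3$ and $1\le n\le g-1$, every such section comes from a section of $\Oh(2\Theta)$ on the Jacobian. So $\omega=\omega_f$ for some $f$. By \eqref{add}, $f$ is a linear combination of functions $\theta(w+u)\theta(w-u)$. By \eqref{res}, $t$ lies in the span of the vectors $(\Psi_A(z))_A$. Hence $r(S)=c_n$.

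\section{Proof of proposition \ref{p:count}. \label{a:count}}

In this appendix we assume that $h^1(\Oh(S))=0$, so that $\Pi=|S|$ is a projective space of dimension $N=2n-g\ge0$. We also assume that $W^1_{n-1}$ is empty or has dimension at most $N-4$. This covers the remaining case of proposition \ref{p:gon}. It also covers proposition \ref{p:count}, where $h^0(\Oh(S))\ge5$ and \eqref{adm} forces $h^1(\Oh(S))=0$.

For an object $V$ with an action of the symmetric group $\mathfrak{S}_{2n}$, we write $V_{[\lambda]}$ for the multiplicity space of the irreducible representation labelled by $\lambda$. The Schur functor is denoted by $\mathbb{S}_\lambda$.

We use the following standard bound. Let $\cF$ be a perfect complex on a stratified projective variety. Suppose that on each stratum $\Sigma$ its derived fibres have cohomology only in degrees at most $m-\dim\Sigma$. Then
\begin{equation}\label{supp}
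H^k(\cF)=0\qquad(k>m).
\end{equation}
Indeed, by Nakayama's lemma the $l$-th cohomology sheaf has support of dimension at most $m-l$.

\medskip\noindent\emph{Step 1: a vector bundle on $\Pi$.}
Fix $x_0\in\X$. Let $P=\Pic^{g-1+n}(\X)$, and let $\cL$ be the Poincar\'e bundle on $P\times\X$ that is trivial on $P\times x_0$. For $0\le i\le N$ put
\begin{equation}
\cL_i=\cL(-ix_0),\qquad \alpha=\bigotimes_{s\in S}(\cL|_{P\times s})^{-1},\qquad \cG_i=\cL_i^{\boxtimes2n}\otimes\alpha,
\end{equation}
the last being a line bundle on $P\times\X^{2n}$. Let $\cP_i$ be the derived direct image of $\cL_i$ on $P$, and let $\cF_i=(\cP_i^{\otimes2n})_{[2^n]}\otimes\alpha$. Fix also $L\in P$, let $\pi:\X^{2n}\to\X^{(2n)}$ be the quotient map, and put
\begin{equation}
\cE=(\pi_*L^{\boxtimes2n})_{[2^n]}\big|_\Pi .
\end{equation}
This is a vector bundle whose rank is the dimension $c_n$ of the representation $[2^n]$.

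By the seesaw principle and the autoduality of the Jacobian, $\cG_i$ is the product of $L(-ix_0)^{\boxtimes2n}$ and the pull-back of the Poincar\'e bundle of $P\times P^\vee$ under $x\mapsto\sum x_k-S$. The derived direct image of that Poincar\'e bundle on $P^\vee$ is the skyscraper sheaf at the origin, placed in degree $g$ \cite{M81}. The map $x\mapsto\sum x_k-S$ is flat along $\pi^{-1}(\Pi)$, because $S$ is non-special. So the derived direct image of $\cG_i$ on $\X^{2n}$ is $L(-ix_0)^{\boxtimes2n}|_{\pi^{-1}(\Pi)}$ in degree $g$. Computing the cohomology of $\cG_i$ through both projections, we get
\begin{equation}\label{fm}
H^j(\Pi,\cE(-i))=H^{g+j}(\cG_i)_{[2^n]}=H^{g+j}(P,\cF_i).
\end{equation}
For $j=0$, evaluation at a point $x\in\pi^{-1}(\Pi)$ corresponds to the restriction of $H^g(\cG_i)$ to $P\times x$, by base change in the top degree.

\medskip\noindent\emph{Step 2: the fibres of $\cF_i$.}
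For fixed $i$, let $\Sigma_{a,b}\subset P$ be the locus where $\cL_i$ has $h^0=a$ and $h^1=b$, so that $a-b=n-i$. There the derived fibre of $\cF_i$ is
\begin{equation}
\bigoplus_{\mu\subset(2^n)}\mathbb{S}_\mu H^0\otimes\mathbb{S}_{(2^n/\mu)'}H^1,
\end{equation}
where the prime denotes transposition and the summand $\mu$ has degree $2n-|\mu|$. A summand vanishes unless $\mu$ has at most $a$ rows and each row of $2^n/\mu$ has at most $b$ boxes. Therefore:
\begin{itemize}
\item[(i)] the fibre lies in degrees between $2n-2a$ and $2n$;
\item[(ii)] if $b\le1$, the fibre lies in degrees at most $nb$, and it vanishes unless $a\ge n$.
\end{itemize}
On $\Sigma_{a,b}$ the bundle $K\otimes\cL_i^{-1}$ has $b$ independent sections and degree $g-1-n+i=n-1-(N-i)$. In particular $\dim\Sigma_{a,1}\le g-1-n+i$. We claim that every non-empty stratum with $b\ge2$ satisfies
\begin{equation}\label{dim}
\dim\Sigma_{a,b}\le i-2b .
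\end{equation}

Suppose that $g\ge n-1$, so that $N-4<g$. Adding $N-i+b-2$ arbitrary points to $K\otimes\cL_i^{-1}$ and subtracting $b-2$ arbitrary points gives a bundle in $W^1_{n-1}$. Each of these operations raises the dimension of a proper subvariety of the Picard variety by one, since $\X$ generates its Jacobian. Hence $\dim\Sigma_{a,b}+N-i+2b-4\le N-4$, which is \eqref{dim}.

Suppose that $g\le n-2$. If $a=0$, then $i-2b=2n-i\ge g$. If $a\ge1$, the Petri map has rank at least $a+b-1$, because it kills no decomposable tensor. Its image annihilates the tangent space of the stratum \cite[chapter IV]{ACGH}. So $\dim\Sigma_{a,b}\le g+1-a-b=(g+1-n)+i-2b$, and \eqref{dim} follows.

\medskip\noindent\emph{Step 3: theta functions give all sections of $\cE$.}
By \eqref{dim}, only strata with $b\le1$ occur for $i=0,1$. Let $\cD=\det\cP_0$. On the open set $U=\Sigma_{n,0}$, the complex $\cP_0$ is a vector bundle of rank $n$. The inclusion $\wedge^n\cP_0\subset\cP_0^{\otimes n}$ gives a section $\vartheta$ of $\cD^{-1}\otimes\cL^{\boxtimes n}$ on $U\times\X^n$. It extends to $P\times\X^n$, because $P\backslash U$ has codimension at least $n+1$.

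The restriction $\vartheta_A$ of $\vartheta$ to an ordering of $A$ is the determinant of the evaluation of sections at $A$. Its divisor is the theta divisor $\{L'\in P:h^0(L'(-A))>0\}$. By Riemann's theorem, the sections $\vartheta_A\vartheta_{S\backslash A}$ of $\cD^{-2}\otimes\alpha^{-1}$ are therefore identified with non-zero multiples of the $\Psi_A$.

By Schur--Weyl duality, the permutations of $\vartheta\boxtimes\vartheta$ span a copy of the representation $[2^n]$. They define a morphism
\begin{equation}
\beta:\cD^2\otimes\alpha\to\cF_0,
\end{equation}
which over $U$ is the isomorphism $(\det\cP_0)^2\cong\mathbb{S}_{2^n}\cP_0$ twisted by $\alpha$. The cone of $\beta$ is supported in dimension at most $g-1-n$. By (ii), its fibres lie in degrees at most $n$. By \eqref{supp}, it has no cohomology in degrees $\ge g$. Thus
\begin{equation}\label{onto}
H^g(P,\cD^2\otimes\alpha)\to H^0(\cE)\ \text{ is onto},\qquad H^j(\cE)=0\quad(j>0).
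\end{equation}

Compose the map \eqref{onto} with evaluation in the fibre $\cE_S$. This fibre consists of the equivariant maps from the representation $[2^n]$ to the functions on the orderings of $S$. Such a map is determined by its value on $\vartheta\boxtimes\vartheta$. By step 1, the components of the composite are then the multiplications $H^g(\cD^2\otimes\alpha)\to H^g(\Oh_P)$ by $\pm\vartheta_A\vartheta_{S\backslash A}$. Serre duality on $P$ now gives
\begin{equation}\label{rank}
r(S)=\operatorname{rank}\bigl(H^0(\cE)\to\cE_S\bigr).
\end{equation}

If $N\ge1$, then by (ii) the complex $\cF_1$ is supported in dimension at most $g-n$, with fibres in degrees at most $n$. So \eqref{supp} and \eqref{fm} give
\begin{equation}\label{one}
H^j(\cE(-1))=0\qquad(j>0).
\end{equation}

\medskip\noindent\emph{Step 4: the Koszul complex.}
Let $2\le i\le N$. By (ii), $\cF_i$ is supported on the strata with $b\ge2$. By (i), the fibres of the dual complex $\cF_i^\vee$ there lie in degrees at most $2a-2n=2b-2i$. By \eqref{dim} and \eqref{supp}, $H^k(\cF_i^\vee)=0$ for $k>-i$. Serre duality and \eqref{fm} give
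\begin{equation}\label{low}
H^j(\cE(-i))=0\qquad(j<i,\quad 2\le i\le N).
\end{equation}
The point $S\in\Pi$ is cut out by $N$ linear forms, so there is an exact complex
\begin{equation}\label{kos}
0\to\cE(-N)\to\dots\to\cE(-2)^{\oplus\binom N2}\to\cE(-1)^{\oplus N}\to\cE\to\cE_S\to0 .
\end{equation}
By \eqref{low}, the kernel of $\cE(-1)^{\oplus N}\to\cE$ has $H^0=H^1=0$. So the space of sections of $\cE$ that vanish at $S$ is isomorphic to $H^0(\cE(-1))^{\oplus N}$. Together with \eqref{onto}, \eqref{rank} and \eqref{one}, this gives
\begin{equation}\label{chi}
r(S)=\chi(\cE)-N\chi(\cE(-1)).
\end{equation}

If $\gon\X\ge n$, there are no strata with $b\ge2$, so $\cF_i=0$ and $\chi(\cE(-i))=0$ for $2\le i\le N$. Taking Euler characteristics in \eqref{kos} shows that the right-hand side of \eqref{chi} is $\dim\cE_S=c_n$. This completes the proof of proposition \ref{p:gon}.

\medskip\noindent\emph{Step 5: Euler characteristics.}
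Let $N\ge1$ and put $\nu=n-i$. The Chern character of $\cP_i$ is $\nu-[\Theta]$ \cite[chapter VIII]{ACGH}. Hence
\begin{equation}
\sum_k x^k\operatorname{ch}(\wedge^k\cP_i)=(1+x)^\nu\exp\Bigl(-\frac{x}{1+x}[\Theta]\Bigr).
\end{equation}
The Jacobi--Trudi formula gives $\mathbb{S}_{2^n}=\wedge^n\cdot\wedge^n-\wedge^{n+1}\cdot\wedge^{n-1}$. Moreover, $\alpha$ is numerically trivial and $[\Theta]^g=g!$. So $\chi(\cE(-i))=(-1)^g\chi(\cF_i)$ is the coefficient of $x^ny^n$ minus the coefficient of $x^{n+1}y^{n-1}$ in
\begin{equation}
(1+x)^\nu(1+y)^\nu\Bigl(\frac x{1+x}+\frac y{1+y}\Bigr)^g=\sum_k\binom gk x^k(1+x)^{\nu-k}\,y^{g-k}(1+y)^{\nu-g+k}.
\end{equation}
For $\nu=n$ these two coefficients are $\sum_{k=g-n}^n\binom gk$ and $(N+1)\binom g{n+1}$. For $\nu=n-1$ they are $0$ and $\binom g{n+1}-\binom gn$. Thus
\begin{equation}
\chi(\cE)=\sum_{k=g-n}^n\binom gk-(N+1)\binom g{n+1},\qquad \chi(\cE(-1))=\binom gn-\binom g{n+1}.
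\end{equation}
Substitution in \eqref{chi} gives \eqref{count}.

\section{Proof of proposition \ref{p:gen}. \label{a:gen}}

If $g\ge2n-3$, then $\gon\X\ge n$ and proposition \ref{p:gon} applies. So let $N=2n-g\ge4$, and keep the notation of appendix \ref{a:count}. Each identity \eqref{pencil0} defines a linear functional on $T$. By proposition \ref{p:pencil}, these functionals vanish on the span of the vectors $(\Psi_A(z))_A$. It is enough to show that they span a space of dimension $c_n-r(S)$.

\medskip\noindent\emph{Step 1: duality on $\Pi$.}
For $b\ge2$ the stratum $\Sigma_{a,b}$ now has codimension $ab\ge2a$. With this bound in place of \eqref{dim}, the proof of \eqref{low} gives $H^j(\cE(-i))=0$ for $j<N$ and $2\le i\le N$. Together with \eqref{one}, this shows that $H^i(\cE(-i))=0$ for $1\le i<N$.

Hence the kernel of the connecting map $\cE_S\to H^N(\cE(-N))$ of \eqref{kos} is exactly the image of $H^0(\cE)$. By \eqref{rank}, this map has rank $c_n-r(S)$. The Koszul complex represents a generator of $\Ext^N(\C_S,\Oh(-N))$. So the Serre dual of the connecting map is, up to a scalar, the evaluation at $S$ of the sections of $\cE(-N)^\vee\otimes K_\Pi$.

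Put $\cG'=\cG_N^{-1}\otimes K^{\boxtimes2n}$. It is built from the family $K\otimes\cL_N^{-1}$ of line bundles of degree $n-1$, just as $\cG_N$ is built from $\cL_N$. The canonical bundle of $\X^{2n}$ is $K^{\boxtimes2n}$ twisted by the sign character, which exchanges $[2^n]$ and $[n,n]$. The normal bundle of $\Pi$ in $\X^{(2n)}$ is trivial. Duality for $\pi$ and the argument for \eqref{fm} therefore identify $H^0(\cE(-N)^\vee\otimes K_\Pi)$ with $H^g(\cG')_{[n,n]}$. We conclude that the restriction map
\begin{equation}\label{ev}
H^g(\cG')_{[n,n]}\to\Bigl(\bigoplus_{x\in\pi^{-1}(S)}H^g(P\times x,\cG')\Bigr)_{[n,n]}\cong T^*
\end{equation}
has rank $c_n-r(S)$. Here the direct sum is the regular representation, and we realize $[n,n]$ as the space $T\subset(\C^2)^{\otimes2n}$.

\medskip\noindent\emph{Step 2: the source of \eqref{ev} is spanned by contributions of points of $P$.}
By Serre duality, $H^g(\cG')_{[n,n]}$ is dual to $H^{2n}(P,\cF_N)$. Let $\cH$ be the cohomology sheaf of $\cF_N$ in degree $2n$. Then $\cH=\mathbb{S}_{(n,n)}\mathcal{R}\otimes\alpha$, where $\mathcal{R}$ is the first cohomology sheaf of $\cP_N$.

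Consider a point of $\Sigma_{a,b}$, $b\ge2$, not necessarily closed. By (i), over its local ring $\cF_N$ is represented by a free complex in degrees from $2n-2a$ to $2n$. The depth of this ring is at least $ab\ge2a$. By the acyclicity lemma \cite{PS73}, $\cF_N$ has no cohomology sheaves other than $\cH$. So $H^{2n}(P,\cF_N)=H^0(\cH)$, and $\cH$ has projective dimension at most $2a$ along $\Sigma_{a,b}$.

By the Auslander--Buchsbaum formula, an associated point of $\cH$ in $\Sigma_{a,b}$ has codimension at most $2a$. It is therefore a generic point of a stratum with $a=0$ or $b=2$. In the first case it is the generic point of $P$. In the second, $\mathcal{R}$ is locally the cokernel of a $2\times a$ matrix whose entries generate the ideal of $W^1_{n-1}$, and this scheme is smooth there. The entries annihilate $\wedge^2\mathcal{R}$. So they annihilate $\cH$, which is locally a quotient of $(\wedge^2\mathcal{R})^{\otimes n}$.

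Thus, near each associated point, $\cH$ is a vector bundle on a reduced subvariety. It follows that a section of $\cH$ that vanishes in every closed fibre is zero. The transposes of the restrictions to the fibres are the Gysin maps
\begin{equation}\label{gys}
\bigl(H^0(G)^{\otimes2n}\bigr)_{[n,n]}\to H^g(\cG')_{[n,n]},\qquad G\in\Pic^{n-1}(\X),
\end{equation}
where $G$ is the fibre of $K\otimes\cL_N^{-1}$ over a point $p\in P$. Hence their images span $H^g(\cG')_{[n,n]}$.

\medskip\noindent\emph{Step 3: identification of these contributions.}
The map \eqref{gys} is the product with a generator of $\Ext^g_P(\C_p,\Oh_P)$, so it commutes with restriction to $P\times x$. For $x\in\pi^{-1}(S)$ the bundle $\cG'$ is trivial on $P\times x$, and the Gysin map $\C\to H^g(\Oh_P)$ is an isomorphism. So the composite of \eqref{gys} and \eqref{ev} is, up to a non-zero scalar, the evaluation of tensors at $S$.

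The source of \eqref{gys} is $\Hom_{\mathfrak{S}_{2n}}(T,H^0(G)^{\otimes2n})=\mathbb{S}_{(n,n)}H^0(G)$. It is zero or irreducible under $GL(H^0(G))$. So it is spanned by the maps $\sigma^{\otimes2n}|_T$, where $\sigma=(\sigma_1,\sigma_2):\C^2\to H^0(G)$ is injective. Evaluating such a map at $S$ gives the functional
\begin{equation}
t\mapsto\sum_At_A\prod_{a\in A}\sigma_1(a)\prod_{s\in S\backslash A}\sigma_2(s).
\end{equation}
It vanishes if $\sigma_1$ and $\sigma_2$ have a common zero in $S$. Otherwise, by the $SL_2$-invariance of $t$, we may assume that $\sigma_2$ has no zeros in $S$. The functional is then a multiple of the one defined by \eqref{pencil0} for $\phi=\sigma_1/\sigma_2$, a function of degree at most $n-1$. So these functionals span the image of \eqref{ev}, which has dimension $c_n-r(S)$. This proves proposition \ref{p:gen}.

\end{document}
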